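\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A note on cycle lengths modulo $k$ in $(k+1)$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Huo's theorem that, for $k=4,5$, a $(k+1)$-critical graph other than $K_{k+1}$ has cycles of all lengths modulo $k$.
The same argument covers every $k\geq 3$, and so answers the question of Moore and West in full.
\end{abstract}

\section{Introduction}

Which residues modulo $k$ must occur among the cycle lengths of a graph that is not $k$-colorable?
Chen, Ma and Zang \cite{CMZ} showed that every residue other than $2$ does.
For $k\geq3$ the complete graph $K_{k+1}$ misses the residue $2$, and Moore and West \cite{MW} asked whether it is the only $(k+1)$-critical graph to do so.
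Here a graph is {\it $(k+1)$-critical} if it is not $k$-colorable but all of its proper subgraphs are.\footnote{In \cite{GHM,Huo} only the deletion of edges is considered. This gives the same graphs up to isolated vertices, which have to be disregarded in any case.}
Gao, Huo and Ma \cite{GHM} gave a positive answer for $k\geq 6$ and noted that the case $k=3$ follows from earlier work.
Huo settled the two remaining cases.

\begin{theo}[\cite{Huo} Theorem 1.2]\label{huo}
If $k\in\{4,5\}$ and $G\neq K_{k+1}$ is $(k+1)$-critical, then $G$ has cycles of all lengths modulo $k$.
\end{theo}

The proof in \cite{Huo} consists of two separate case analyses, and the one for $k=5$ uses three theorems of \cite{GHM}.
Stronger results have appeared since.
Bai, Grzesik, Li and Prorok \cite{BGLP} reached the same conclusion for all $2$-connected non-bipartite graphs $G\neq K_{k+1}$ of minimum degree at least $k\geq4$, and Li and Zhan \cite{LZ} found $k$ cycles of consecutive lengths when such a graph is $3$-connected and $k=4,5$.
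Both proofs need a long structural analysis, and both depend, directly or through \cite{GHM}, on the theorem of Gao, Huo, Liu and Ma \cite{GHLM} on admissible paths.

In this note we work with colorings instead of minimum degree.
This does not recover those stronger results, but it proves Theorem \ref{huo} from first principles, and for all $k\geq 3$ at once.

\begin{theo}\label{main}
If $k\geq 3$ and $G\neq K_{k+1}$ is $(k+1)$-critical, then $G$ has cycles of all lengths modulo $k$.
\end{theo}

The main point is that a $2$-connected graph is $k$-colorable as soon as the paths between some two of its vertices miss a residue modulo $k$.
We prove this by a modular version of the Gallai--Roy coloring \cite{Gallai,Roy}, applied to an $st$-numbering \cite{LEC}.
The closest earlier argument is that of Chen, Ma and Zang \cite{CMZ}, from which we take the idea of choosing a residue that occurs while its successor does not.
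They make this choice for each ear of a carefully constructed ear decomposition; we make it independently at each vertex.
The residue $2$ is then obtained by following Lov\'asz's proof of Brooks' theorem \cite{Lovasz}.

Section \ref{notation} fixes the notation, Section \ref{key} proves the key lemma, and Section \ref{critical} deduces Theorem \ref{main} from it.

\section{Notation}\label{notation}

Graphs are finite and simple, and colorings are proper.
The {\it length} of a path or cycle is its number of edges.
Let $s,t$ be distinct vertices of a graph $H$.
We write $H+st$ for the graph obtained by adding the edge $st$ if it is not already present.
With $k$ fixed, $R_H(s,t)\subseteq\Z_k$ denotes the set of residues of the lengths of the $s$-$t$ paths in $H$.
When the vertices are linearly ordered, a path $v_0v_1\ldots v_\ell$ with $\ell\geq0$ is {\it increasing} if $v_0<v_1<\cdots<v_\ell$.
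An increasing path ending at $v$, followed by an increasing path starting at $v$, is again an increasing path.

\section{Key lemma}\label{key}

We first recall the $st$-numbering of Lempel, Even and Cederbaum, with its standard proof.

\begin{lem}[\cite{LEC}]\label{order}
Let $s,t$ be distinct vertices of a graph $H$ such that $H+st$ is $2$-connected.
Then $V(H)$ has a linear order in which every vertex lies on an increasing $s$-$t$ path of $H$.
\end{lem}

\begin{proof}
The edge $st$ lies on a cycle of $H+st$, so $H$ has an $s$-$t$ path.
Order the vertices of this path from $s$ to $t$.
Suppose that the set $X$ of vertices ordered so far is not all of $V(H)$.
By $2$-connectivity, a component of $H-X$ has two neighbors $a<b$ in $X$, so there is an $a$-$b$ path of length at least $2$ with no internal vertex in $X$.
Insert its internal vertices immediately after $a$, in their order along the path.
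This path is now increasing, and it extends to an increasing $s$-$t$ path because $a$ and $b$ already lie on such paths.
Repeat until $X=V(H)$.
\end{proof}

\begin{lem}\label{keylemma}
Let $k\geq3$, and let $s,t$ be distinct vertices of a graph $H$ such that $H+st$ is $2$-connected.
\begin{enumerate}
\item[(i)] If $R_H(s,t)\neq\Z_k$, then $H$ is $k$-colorable.
\item[(ii)] If $|R_H(s,t)|=1$ and $st\notin E(H)$, then $H$ has a $k$-coloring in which $s$ and $t$ have the same color.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Order $V(H)$ as in Lemma \ref{order}; in particular, $s$ is first and $t$ is last.
For each vertex $v$, let $L(v)\subseteq\Z_k$ be the set of residues of the lengths of the increasing $s$-$v$ paths.
Appending one fixed increasing $v$-$t$ path to these paths shows that $R_H(s,t)$ contains a translate of $L(v)$.
Hence
\begin{equation}\label{size}
1\leq |L(v)|\leq |R_H(s,t)|<k.
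\end{equation}
A non-empty proper subset of $\Z_k$ is not closed under adding $1$, so we can choose
\[
c(v)\in L(v)\quad\text{with}\quad c(v)+1\notin L(v).
\]
Let $uv$ be an edge with $u<v$.
Every increasing $s$-$u$ path extends along this edge, so $c(u)+1\in L(v)$.
Since $c(v)+1\notin L(v)$, we have $c(u)\neq c(v)$.
Thus $c$ is a $k$-coloring of $H$.

(ii) Now \eqref{size} gives $L(v)=\{c(v)\}$ for all $v$, so $c(v)=c(u)+1$ for every edge $uv$ with $u<v$.
Hence all neighbors of $s$ have color $c(s)+1$, and all neighbors of $t$ have color $c(t)-1$.
As $k\geq3$, some color differs from both of these.
Since $s$ and $t$ are non-adjacent, we may recolor both of them with it.
\end{proof}

\section{Graphs of chromatic number $k+1$}\label{critical}

\begin{proof}[Proof of Theorem \ref{main}]
Like every $(k+1)$-critical graph, $G$ is $2$-connected and has minimum degree at least $k$.
Fix an edge $ab$ of $G$.
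By Lemma \ref{keylemma}(i), for every $r$ there is an $a$-$b$ path of length $r-1$ modulo $k$.
If $r\not\equiv2\pmod k$, this path is not the edge $ab$, so together with $ab$ it forms a cycle of length $r$ modulo $k$.

Only the residue $2$ remains.
Assume for a contradiction that $G$ has no cycle of length $2$ modulo $k$.
The first claim below uses the pigeonhole argument of Diwan, Kenkre and Vishwanathan \cite{DKV}, and the second starts from Dirac's analysis of $2$-vertex cuts in critical graphs \cite{Dirac}.

\begin{claim}\label{degree}
Some vertex of degree $k$ has two non-adjacent neighbors.
\end{claim}

\begin{proof}[Proof of Claim \ref{degree}]
Let $v_0v_1\ldots v_n$ be a longest path in $G$.
It contains all neighbors of $v_0$.
If two of them, $v_i$ and $v_j$ with $i<j$, satisfied $i\equiv j\pmod k$, then the cycle $v_0v_iv_{i+1}\ldots v_jv_0$ would have length $j-i+2\equiv2\pmod k$.
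So $v_0$ has degree at most $k$, and hence exactly $k$.
If its neighbors were pairwise adjacent, then $G$ would contain $K_{k+1}$ and, being critical, would equal $K_{k+1}$.
\end{proof}

\begin{claim}\label{cut}
For any two non-adjacent vertices $u$ and $w$, the graph $G-\{u,w\}$ is connected.
\end{claim}

\begin{proof}[Proof of Claim \ref{cut}]
Otherwise $G=G_1\cup G_2$ for two proper induced subgraphs with $V(G_1)\cap V(G_2)=\{u,w\}$.
Each $G_i$ is $k$-colorable because $G$ is critical, and each $G_i+uw$ is $2$-connected because $G$ is.
If both $G_1+uw$ and $G_2+uw$ had $k$-colorings, we could permute colors to make them agree on $u$ and $w$, and so $k$-color $G$.
We may therefore assume that $G_1+uw$ is not $k$-colorable.
In other words, every $k$-coloring of $G_1$ gives $u$ and $w$ the same color.

By Lemma \ref{keylemma}(i), $G_1+uw$ has $u$-$w$ paths of all lengths modulo $k$.
The only such path that is not in $G_1$ is the edge $uw$, so
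\[
R_{G_1}(u,w)\supseteq\Z_k\setminus\{1\}.
\]
If $R_{G_2}(u,w)$ contained a residue $r\neq1$, then $2-r$ would lie in $R_{G_1}(u,w)$, and the two corresponding paths would form a cycle of length $2$ modulo $k$.
Hence $R_{G_2}(u,w)=\{1\}$.
By Lemma \ref{keylemma}(ii), $G_2$ also has a $k$-coloring that gives $u$ and $w$ the same color.
After permuting colors, it combines with a $k$-coloring of $G_1$ into a $k$-coloring of $G$, a contradiction.
\end{proof}

By Claim \ref{degree}, choose a vertex $t$ of degree $k$ with non-adjacent neighbors $u$ and $w$.
Let $G'$ be obtained from $G$ by identifying $u$ and $w$ into one vertex $s$ and merging parallel edges.
The graph $G'-s=G-\{u,w\}$ is connected by Claim \ref{cut}, and for $v\neq s$ the graph $G'-v$ is connected because $G-v$ is.
So $G'$ is $2$-connected.

Let $H$ be obtained from $G'$ by deleting the edge $st$.
An $s$-$t$ path in $H$ has length $\ell\geq2$ and corresponds to a path of length $\ell$ in $G$ from $u$ or $w$ to $t$.
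The edge $tu$ or $tw$ closes the latter into a cycle of length $\ell+1$.
Thus $1\notin R_H(s,t)$, and $H$ has a $k$-coloring by Lemma \ref{keylemma}(i).

Uncolor $t$ and give both $u$ and $w$ the color of $s$.
Since $uw\notin E(G)$, this is a $k$-coloring of $G-t$.
It uses at most $k-1$ colors on the $k$ neighbors of $t$, so it extends to a $k$-coloring of $G$.
This contradiction proves Theorem \ref{main}, and with it Theorem \ref{huo}.
\end{proof}

Neither restriction in Theorem \ref{main} can be dropped.
The cycle lengths of $K_{k+1}$ are $3,4,\ldots,k+1$, and for $k=2$ the critical graphs are the odd cycles.
Note also that the first paragraph of the proof finds a cycle of each residue other than $2$ through any prescribed edge.
For the residue $1$, this was shown by Moore and West \cite{MW}.

\end{document}
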